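# Where the Mott lobes end for bosons in hexagonal optical potentials: A rigorous continuous-space study

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Monte Carlo calculations show that bosons in a honeycomb optical potential have fewer Mott lobes than the Bose–Hubbard model predicts. We determine where the sequence of lobes ends, for the continuous-space many-body Hamiltonian at zero temperature and in the thermodynamic limit. We treat honeycomb and hexagonal boron nitride (h-BN) potentials of large amplitude $V_0$, with a weak short-range repulsion $\tilde g$. We prove that, to leading order, the boundary is the saddle-point energy of the potential. Below it, Mott plateaus cover all but an exponentially small set of chemical potentials. Above it, the gas is Bose condensed and strictly compressible. For the honeycomb lattice, the highest Mott filling per site is asymptotically $(12-\pi^2)V_0/(3\sqrt3\,\tilde gE_{\rm r})$, with $E_{\rm r}$ the recoil energy. We also obtain closed forms for both h-BN sublattices. The highest filling thus grows linearly with the depth, whereas single-band models give exponential growth in $\sqrt{V_0}$, even with density-assisted tunneling.

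## I. Introduction

Repulsive particles in a periodic potential may stop flowing when their number is commensurate with the lattice. For bosons, this is usually described by the Bose–Hubbard model (BHM), which has a Mott insulator (MI) lobe at every integer filling [1]. Insulating phases have been established rigorously in such lattice models [2,3]. Ultracold atoms, however, move in continuous space, where repulsion broadens the orbitals and modifies tunneling [4–6]. Even the survival of the MI has been debated there, and was tested numerically at unit filling [7].

Hexagonal potentials can be realized with a tunable offset between their two sublattices [8,9]. Their lobes have been computed within BHMs [10], including density-assisted tunneling (DAT) [11]. Recently, Guimaraes and Sanchez-Palencia [12] obtained continuous-space phase diagrams by quantum Monte Carlo. In a honeycomb potential with $V_0=15E_{\rm r}$, they found a reduced second lobe and no third one. They attributed this to DAT through a mean-field estimate and noted that a treatment beyond mean field is needed. It remained open where the lobes end in general, and for what reason.

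In this work, we answer both questions for deep lattices and weak coupling, with no band projection and no mean-field approximation. A familiar rule of thumb says that wells cease to be separate once the chemical potential passes the barrier. We prove that this is the asymptotically exact end of the MI phases, from both sides, and compute the corresponding fillings.

Our proof of insulation is a Peierls argument for worldlines, in the spirit of Refs. [2,3]. It allows large occupations and needs no excitation gap inside a well. Our proof of condensation averages over unpredictable paths, an idea of Benjamini, Pemantle, and Peres [13] that was applied to synchronization and spin models in Refs. [14,15]. It has recently been combined with local changes of trajectories to prove condensation in dilute three-dimensional gases [16]. From that work we take the principle that two such changes cost something only where their routes meet. Here the routes run along imaginary time, which supplies the missing third dimension, and they pass through the saddle points.

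## II. Model

We consider two-dimensional bosons of mass $m$ with pair interaction $U$ in the potential of Refs. [9,12],

$$V(\mathbf r)=2V_0\sum_{j=1}^3\cos(\mathbf G_j\cdot\mathbf r+\phi_{\rm g}/3).\tag{1}$$

The $\mathbf G_j$ have length $\pi/a$ and sum to zero, and $E_{\rm r}=\pi^2\hbar^2/6ma^2$. The phase $\phi_{\rm g}=0$ gives the honeycomb lattice, and $0<\phi_{\rm g}<\pi/2$ gives the h-BN lattice. Energies are measured from the zero of Eq. (1). The system is a torus of $L\times L$ unit cells.

The interaction is

$$U(\mathbf r)=\frac{\hbar^2\tilde g}{m\ell^2}\,u(\mathbf r/\ell),\qquad \ell=\frac{\hbar}{\sqrt{2mV_0}}.\tag{2}$$

The profile $u$ is fixed, continuous, even, and nonnegative. It has a nonnegative Fourier transform, unit integral, and support in the unit disk. In a deep lattice, $\ell$ is much smaller than a Wannier orbital, so $U$ acts on the orbitals as a contact interaction of dimensionless strength $\tilde g$.

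We now measure lengths in units of $\ell$ and energies in units of $V_0$. With $\Lambda=\sqrt{V_0/E_{\rm r}}$ and $g=2\tilde g$, the Hamiltonian reads

$$H=\sum_i\big[-\nabla_i^2+V(\mathbf r_i)\big]+\sum_{i<j}U(\mathbf r_i-\mathbf r_j),\qquad V(\mathbf r)=v(\mathbf r/\Lambda),\quad U=gu,\tag{3}$$

where $v$ is Eq. (1) with $V_0=1$ and $|\mathbf G_j|=\sqrt3$. Let $E(\mu)$ be the lowest eigenvalue of $H-\mu N$ on Fock space, and set

$$K=H-\mu N-E(\mu)\ge0.$$

The lowest state of each $N$-particle sector is unique and positive. We write $\nu_L(\mu)=N/L^2$ for the filling per unit cell of any ground state of $K$ with definite $N$. A *plateau* is an interval of $\mu$, of positive length, on which $\nu_L$ tends to a constant as $L\to\infty$.

## III. Potential landscape and critical fillings

For every $\phi_{\rm g}$, the saddle points have energy

$$v_{\rm s}=-2\cos\phi_{\rm g}.\tag{4}$$

The level set $v=v_{\rm s}$ consists of three families of straight lines forming a kagome pattern (Appendix A). Its triangles are the A and B wells, where $v<v_{\rm s}$. In its hexagons, $v>v_{\rm s}$. Hence the classically allowed region consists of isolated wells for $\mu<v_{\rm s}$, and contains a grid of straight channels for $\mu>v_{\rm s}$.

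We join the center of each hexagon to its six corners. This divides the torus into polygonal cells $P_j$, one per well, with $V\ge v_{\rm s}$ on all cell boundaries. The Thomas–Fermi occupation of a cell is

$$n^{\rm TF}_{A,B}(\mu)=\frac1g\int_{P_{A,B}}(\mu-V)_+\,d\mathbf r.\tag{5}$$

At $\mu=v_{\rm s}$, it equals

$$n^{\rm c}_{A,B}=\frac{\mathcal I(\pi\pm2\phi_{\rm g})}{3\sqrt3}\,\frac{V_0}{\tilde gE_{\rm r}},\qquad \mathcal I(\sigma)=(12-\sigma^2)\sin\frac\sigma2-6\sigma\cos\frac\sigma2,\tag{6}$$

with the upper sign for A.

## IV. Quantum phase diagrams for interacting bosons

**Theorem.** Fix $u$, $\phi_{\rm g}$, $\epsilon>0$, and $\bar\mu>v_{\rm s}$. There are constants $g_0,\Lambda_0,c>0$ such that the following holds for $0<g\le g_0$, $\Lambda\ge\Lambda_0$, and all large $L$.

**(i) Insulating side.** Let $g\ge e^{-c\Lambda}$. One can remove from $[-6,v_{\rm s}-\epsilon]$ finitely many intervals, independent of $L$ and of total length at most $e^{-c\Lambda}$, with the following result. On each remaining interval, the ground state is unique and has $N=(n_A+n_B)L^2$, for integers $n_A,n_B$ independent of $\mu$ and $L$. Each cell contains exactly $n_A$ or $n_B$ particles, according to its type, with probability at least $1-e^{-c\Lambda}$.

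**(ii) Condensed side.** For $v_{\rm s}+\epsilon\le\mu\le\bar\mu$, every ground state has at least $L^2/2-1$ particles in one orbital. Moreover, there is $\kappa>0$ such that, for $\mu<\mu'$ in this range,

$$\liminf_{L\to\infty}\,[\nu_L(\mu')-\nu_L(\mu)]\ge\kappa(\mu'-\mu).\tag{7}$$

In particular, this range contains no plateau.

**(iii) Fillings.** In (i), $|n_{A,B}-n_{A,B}^{\rm TF}|\le\epsilon\Lambda^2/g$. For all $\mu\in[-6,\bar\mu]$, $|\nu_L-n_A^{\rm TF}-n_B^{\rm TF}|\le\epsilon\Lambda^2/g$.

Parts (i), (ii), and (iii) are proved in Appendices C, D, and A, respectively. The thresholds $g_0$ and $\Lambda_0$ are independent of each other, so the theorem covers arbitrarily deep lattices at fixed small coupling.

By (i), there are plateaus just below $v_{\rm s}-\epsilon$. By (ii), there are none above $v_{\rm s}+\epsilon$. Part (iii) and the continuity of Eq. (5) then give the following.

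**Corollary.** Let $\nu_{\max}$ be the supremum of the plateau fillings for $\mu\le\bar\mu$. If $\Lambda\to\infty$ and $g\to0$ with $\ln(1/g)=o(\Lambda)$, then

$$\nu_{\max}=(n_A^{\rm c}+n_B^{\rm c})\,[1+o(1)].\tag{8}$$

### A. Honeycomb lattice

For $\phi_{\rm g}=0$, the lobes end when the chemical potential lies $V_0$ above the bottom of the wells. The highest filling per site is

$$n^{\rm c}=\frac{12-\pi^2}{3\sqrt3}\,\frac{V_0}{\tilde gE_{\rm r}}\simeq0.410\,\frac{V_0}{\tilde gE_{\rm r}}.\tag{9}$$

We may compare this with the usual single-band estimate, which is not part of the theorem. There, lobe $n$ exists while $U_{\rm BH}/(J+2n\tilde J)$ exceeds a constant times $n$. Here $U_{\rm BH}$, $J$, and $\tilde J$ are the onsite, tunneling, and DAT energies [12]. Both $J$ and $\tilde J$ are exponentially small in $\Lambda$, so this estimate predicts lobes up to exponentially large fillings. The theorem shows instead that the gas is already condensed at, for example, $n=2n^{\rm c}\propto\Lambda^2$.

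Single-band DAT is therefore not what terminates the lobes in a deep lattice. They end because repulsion inflates the cloud in each well until it reaches the saddles. The interaction energy per particle is then of order $V_0$, far above the band gap, which is of order $\sqrt{V_0E_{\rm r}}$. Accordingly, the highest filling *decreases* as the coupling increases.

Equation (9) is asymptotic and is not quantitative at the depth simulated in Ref. [12]. For $V_0=15E_{\rm r}$ and $\tilde g\simeq0.67$ it gives about 9, whereas the last observed lobe has $n=2$. At that depth, the zero-point energy $3\sqrt{V_0E_{\rm r}}\simeq11.6E_{\rm r}$ is comparable to the barrier.

### B. Hexagonal boron nitride lattice

For $\phi_{\rm g}>0$, the bottoms of the wells are at $v_{A,B}=v_{\rm s}-8\sin^3[(\pi\pm2\phi_{\rm g})/6]$. For $v_A<\mu<v_B$, the lobes are of type $(n_A,0)$, because the B wells of Appendix C are then empty. For $v_B<\mu<v_{\rm s}$, both sublattices fill according to Eq. (5), up to the values in Eq. (6).

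For $\phi_{\rm g}=\pi/30$, the case studied in Ref. [12], these values are

$$(n_A^{\rm c},n_B^{\rm c})\simeq(0.552,\;0.297)\,V_0/\tilde gE_{\rm r}.$$

As $\phi_{\rm g}\to\pi/2$, the B wells disappear and $n_B^{\rm c}$ vanishes as $(\pi-2\phi_{\rm g})^5$.

## V. Conclusions

We have proved that weakly interacting bosons in deep hexagonal potentials pass from an almost complete staircase of MI phases to a compressible condensate at the saddle-point energy. This gives the highest Mott filling in closed form, for the honeycomb lattice and every h-BN offset.

The theorem concerns zero temperature, the soft interaction of Eq. (2), and chemical potentials up to any fixed multiple of $V_0$. Its constants are not optimized. It does not resolve the transition within $\epsilon V_0$ of the saddle, bound the superfluid fraction, or show that every integer below $n^{\rm c}$ has its own lobe. Finite-depth corrections to Eq. (9) would be the natural next step toward a comparison with simulations and experiments.

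## Appendix A: Geometry of the potential and Thomas–Fermi limit

In this Appendix, we derive Eqs. (4) and (6) and prove part (iii). Throughout the appendices, $C$ and $c$ denote positive constants that depend only on $u,\phi_{\rm g},\epsilon,\bar\mu$. We take $-6\le\mu\le\bar\mu$ and $g\le1$, so that $|V-\mu|\le C$.

### 1. Saddle lines

Let $\theta_j=\mathbf G_j\cdot\mathbf r$. Define $s_j=\pi+2\phi_{\rm g}/3-\theta_j$ for $j=1,2$, and $s_3=-\pi+2\phi_{\rm g}/3-\theta_3$. The identity

$$\cos x+\cos y+\cos z+\cos(x+y+z)=4\cos\tfrac{x+y}2\cos\tfrac{y+z}2\cos\tfrac{z+x}2$$

gives

$$v=v_{\rm s}-8\prod_{j=1}^3\sin\frac{s_j}2,\qquad \sum_js_j=\pi+2\phi_{\rm g}.\tag{A1}$$

Thus $v=v_{\rm s}$ exactly on the lines $s_j\in2\pi\mathbb Z$. The A well is the triangle where all $s_j>0$. The substitution $(s_1,s_2,s_3)\to(-s_1,-s_2,2\pi-s_3)$ describes the B well in the same way, with $\sum_js_j=\pi-2\phi_{\rm g}$.

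On a triangle with $\sum_js_j=\sigma$, we have

$$8\prod_j\sin(s_j/2)=2\sum_j\sin(\sigma/2-s_j)-2\sin(\sigma/2).$$

Therefore

$$\int(v_{\rm s}-v)\,ds_1ds_2=6\int_0^\sigma(\sigma-s)\sin(\tfrac\sigma2-s)\,ds-\sigma^2\sin\tfrac\sigma2=\mathcal I(\sigma).$$

The area element in Eq. (5) is $d\mathbf r=2\Lambda^2ds_1ds_2/3\sqrt3$, which yields Eq. (6).

### 2. Proof of part (iii)

Since $U$ has a nonnegative Fourier transform, any real numbers $\eta_i$ and real function $f$ satisfy

$$\sum_{i<j}\eta_i\eta_jU(\mathbf r_i-\mathbf r_j)\ge\sum_i\eta_i\,(U*f)(\mathbf r_i)-\frac g2\int f^2-\frac{U(0)}2\sum_i\eta_i^2.\tag{A2}$$

Let $Z_j$ be the set of points within distance 1 of $\partial P_j$. Let $e_j(\mu)$ be the lowest eigenvalue of $H-\mu N$ in the isolated well $P_j\setminus Z_j$, with Dirichlet conditions.

For a lower bound, use Eq. (A2) with $\eta_i=1$ and $f=(\mu'-V)_+1_{P_j}/g$, where $\mu'=\mu+C/\Lambda+U(0)/2$. Since $|\nabla V|\le C/\Lambda$, we obtain

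$$e_j(\mu)\ge-\frac1{2g}\int_{P_j}(\mu'-V)_+^2.$$

For an upper bound, take the coherent state of amplitude $\zeta(\mathbf r/\Lambda)/\sqrt g$. Here $\zeta$ is smooth, supported inside the rescaled cell, and close to $(\mu-v)_+^{1/2}$ in $L^4$. Its energy is at most

$$\frac1g\int|\nabla\zeta|^2+\frac{\Lambda^2}g\int\big[(v-\mu)\zeta^2+\tfrac12\zeta^4\big].$$

Hence $ge_j/\Lambda^2\to-\frac12\int(\mu-v)_+^2$ as $\Lambda\to\infty$ and $g\to0$. These functions of $\mu$ are concave and their limit is $C^1$, so their one-sided derivatives converge locally uniformly. The minimizing particle numbers lie between the one-sided derivatives of $-e_j$. This proves (iii) for the isolated wells, whose minimizers are the $n_A,n_B$ of Appendix C. The same two bounds apply to $E(\mu)/L^2$, uniformly in $L$. ∎

## Appendix B: Local estimates

Here we derive estimates that are uniform in $L$ and rest on $K\ge0$. We write $N(f)=\sum_if(\mathbf r_i)$, $h=-\nabla^2+V-\mu$, and $B(z,R)$ for a disk. A *weight* is a Lipschitz function $0<w\le1$ with $|\nabla w|\le w$.

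**Lemma 1.** Every weight satisfies $K\ge N(w)-Cg^{-1}\int w$.

*Proof.* Set $\eta=\sqrt w/2$ and $\chi=\sqrt{1-\eta^2}$. Given a state, keep each particle with amplitude $\chi$ and trace out the others [17]. The resulting state has $k$-body density matrices $\chi^{\otimes k}\gamma^{(k)}\chi^{\otimes k}$. We have

$$\chi h\chi=h-\eta h\eta+|\nabla\chi|^2+|\nabla\eta|^2\le h+C\eta^2,\qquad 1-\chi_i^2\chi_j^2\ge\eta_i\eta_j.$$

Since $K\ge0$ in the new state,

$$K\ge\sum_{i<j}\eta_i\eta_jU(\mathbf r_i-\mathbf r_j)-CN(\eta^2).$$

Apply Eq. (A2) with $f=C_1\eta/g$, for which $U*f\ge C_1e^{-1/2}\eta$, and take $C_1$ large. ∎

Choose $R_0$ and a smooth $0\le\zeta\le1$, supported in $B(0,R_0)$, with $\int|\nabla\zeta|^2\le\frac\epsilon4\int\zeta^2$. Call a point $z$ *admissible* if $V\le\mu-\epsilon/2$ on $B(z,R_0)$. Let $w_z$ be the square of the radial linear cutoff that equals 1 on $B(z,R_0+1)$ and vanishes outside $B(z,R_0+2)$. Then $|\nabla w_z|^2\le4w_z$.

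**Lemma 2.** If $z$ is admissible, then $K+N(w_z)\ge c/g$.

*Proof.* Let $f=\sqrt{\alpha/g}\,\zeta(\cdot-z)$, with $\alpha=\min(\epsilon/4,1/2)$. Displace the field operator by $e^{i\vartheta}f$ and average over $\vartheta$. The exchange term is bounded by the direct term $N(U*f^2)\le\alpha N(w_z)$. Positivity of the displaced operator gives

$$0\le K+2\alpha N(w_z)+\langle f,hf\rangle+\frac g2\int f^4\le K+N(w_z)-\frac{\alpha\epsilon}{8g}\int\zeta^2.\qquad∎$$

**Lemma 3.** For a weight $w$, $0\le\theta\le1/2$, and admissible $z$,

$$\|e^{\theta N(w)}e^{-K}\|\le e^{C\theta\int w/g},\qquad\|e^{-N(w_z)/8}e^{-K}\|\le e^{-c/g}.\tag{B1}$$

*Proof.* For $\psi_t=e^{tN(f)}e^{-tK}\psi$ and $0\le t\le1$,

$$\tfrac12\partial_t\|\psi_t\|^2\le-\langle\psi_t,[K-N(f+|\nabla f|^2)]\psi_t\rangle.$$

For $f=\theta w$, use $f+|\nabla f|^2\le2\theta w$, $K\ge2\theta K$, and Lemma 1. For $f=-w_z/8$, use $f+|\nabla f|^2\le-w_z/16$, $K\ge K/16$, and Lemma 2. ∎

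We next introduce worldlines. Let $\mathsf m(d\omega)$ be the Wiener measure with generator $\nabla^2$ on paths of duration $t$, with Lebesgue-distributed starting point and the factor $e^{-\int(V-\mu)}$. It is invariant under time reversal. For finite sets $\Gamma$ of paths, write $\int d\Gamma=\sum_n\frac1{n!}\int\mathsf m^{\otimes n}$, and let $I(\Gamma)\ge0$ be the time-integrated interaction energy. The definition gives the Mecke identity

$$\int d\Gamma\sum_{\omega\in\Gamma}\Phi(\omega,\Gamma\setminus\omega)=\int\mathsf m(d\omega)\int d\Gamma\,\Phi(\omega,\Gamma).$$

We view Fock vectors as functions of finite point sets. A functional $\Phi\ge0$ defines an operator by

$$\langle\psi,T_t[\Phi]\psi'\rangle=e^{tE(\mu)}\int d\Gamma\,e^{-I(\Gamma)}\Phi(\Gamma)\,\overline{\psi(\Gamma(0))}\,\psi'(\Gamma(t)).$$

The Feynman–Kac formula reads $T_t[1]=e^{-tK}$. Functionals on consecutive time intervals give products of operators. The norm $\|T_t[\Phi]\|$ increases with $\Phi$, and Cauchy–Schwarz gives $\|T_t[\Phi\Phi']\|^2\le\|T_t[\Phi^2]\|\,\|T_t[\Phi'^2]\|$.

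**Lemma 4.** Let $\varphi\ge0$ be a function of one path. Suppose that, under the measure $\varphi\,\mathsf m$, both endpoints have density at most $\theta w$. Then

$$\Big|\Big\langle\psi,T_t\Big[\prod_{\omega\in\Gamma}(1+\varphi(\omega))\Big]\psi'\Big\rangle\Big|\le\|e^{\theta N(w)/2}\psi\|\,\|e^{\theta N(w)/2}\psi'\|.$$

*Proof.* Expand the product over subsets $\Xi\subset\Gamma$ and drop all interactions involving $\Xi$. The other paths evolve with $e^{-tK}$, a contraction. The left side is thus at most

$$\int d\Xi\prod_{\omega\in\Xi}\varphi(\omega)\,\|\psi(\cdot\cup\Xi(0))\|\,\|\psi'(\cdot\cup\Xi(t))\|.$$

Apply Cauchy–Schwarz in $\Xi$. By the Mecke identity, the two factors are bounded by the square roots of the expectations of $\prod_i[1+\theta w(\mathbf r_i)]\le e^{\theta N(w)}$ in $\psi$ and $\psi'$. ∎

## Appendix C: Mott phases below the saddle energy

In this Appendix, $\mu\le v_{\rm s}-\epsilon$. We show that any excess charge requires a costly chain of defects extending through all of imaginary time.

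### 1. Cost of reaching a cell boundary

Call cell $j$ *noisy* during a time interval if some path meets $Z_j$, and *quiet* otherwise.

**Lemma 5.** There are $c_1,c_2>0$ such that, with $s=c_1\Lambda$ and $b=e^{c_2\Lambda}$, every set $S$ of cells satisfies

$$\|e^{-K}\,T_s[\text{all cells of }S\text{ are noisy}]\,e^{-K}\|\le(2/b)^{|S|}.\tag{C1}$$

*Proof.* Fix $\rho>0$ such that $V-\mu\ge\epsilon/2$ within distance $3\rho\Lambda$ of the cell boundaries. For one path, let $d=\max_t|\omega(t)-\omega(0)|/\Lambda$, and let $k$ be the number of zones $Z_j$, $j\in S$, that it meets. Then $k\le C(1+d)^2$. For Brownian motion, $\mathbb P(d>y)\le4e^{-y^2\Lambda/8c_1}$.

The indicator in Eq. (C1) is at most $b^{-|S|}\prod_\omega(1+\varphi)$, with $\varphi=b^k-1$. Define the weight $w=\exp[-{\rm dist}(\cdot,\cup_SZ_j)/\Lambda]$, for which $\int w\le C\Lambda^2|S|$. If $k\ge1$, then $1\le e^dw(\omega(0))$. If also $d\le\rho$, the path stays where $V-\mu\ge\epsilon/2$. The density of the starting point under $\varphi\,\mathsf m$ is therefore at most $w$ times

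$$Ce^{-\epsilon c_1\Lambda/2+Cc_2\Lambda}+e^{Cc_1\Lambda}\,\mathbb E\big[e^{d+Cc_2\Lambda(1+d)^2};\,d>\rho\big].$$

For $c_2$ small relative to $c_1$, the expectation is at most $Ce^{-\rho^2\Lambda/16c_1}$. Choosing first $c_1$ and then $c_2$ small makes the whole expression at most $\theta=e^{-c_3\Lambda}$, for some $c_3>0$. Time reversal gives the same bound for the endpoint.

Lemmas 3 and 4 now bound the norm by $b^{-|S|}\exp(C\theta\Lambda^2|S|/g)$. This proves Eq. (C1) if $g\ge e^{-c\Lambda}$ with $c\le c_3/2$. ∎

### 2. Cost of a wrong occupation

The functions $e_A$ and $e_B$ of Appendix A are concave and piecewise linear, with integer slopes. They have at most $C\Lambda^2/g$ kinks below $v_{\rm s}$. We remove all $\mu$ within $\delta=b^{-1/8}$ of a kink. The removed length is at most $e^{-c\Lambda}$ if $c\le c_2/20$.

On each remaining interval, the isolated wells have unique minimizing occupations $n_A,n_B$. These still minimize at $\mu\pm\delta$, so any other occupation costs at least $\delta$. Call a cell *wrong* if it is quiet and has another occupation.

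Suppose all cells of $S$ are quiet for a time $\tau$. The evolution is then generated by $K$ with Dirichlet conditions on $\cup_SZ_j$, and this operator is still nonnegative. It is a sum of independent terms, one for each well of $S$ and one for the rest, because these regions are farther apart than the range of $U$. Wrong occupations raise its infimum by at least $\delta|S|$. Hence

$$\|T_\tau[\text{all cells of }S\text{ are wrong}]\|\le e^{-\delta\tau|S|}.\tag{C2}$$

### 3. Proof of part (i)

Divide the time interval $[0,n\tau]$ into $n$ slabs of duration $\tau=qs$, with $q=\lceil b^{1/4}\rceil$. A *block* is a cell during one slab. It is *bad* if it is noisy or wrong, and *good* otherwise. Two blocks are adjacent if their cells touch or coincide and their slabs are equal or consecutive.

Let $N\ne N_0=(n_A+n_B)L^2$. We claim that a chain of bad blocks joins the first slab to the last. Consider the cluster of all bad blocks connected through bad blocks to the first slab, and the total excess occupation of its cells at a given time.

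- The excess is constant within a slab, because the cluster is surrounded by quiet cells.
- It is unchanged between slabs, because a cell that enters or leaves the cluster is good in one of the two slabs, and so has zero excess at their common time.
- It initially equals $N-N_0\neq0$.

The cluster therefore reaches the last slab, which proves the claim.

There are at most $2L^2C^l$ self-avoiding chains of $l\ge n$ blocks starting in the first slab. In a bad chain, $k=\lceil l/2\rceil$ blocks are all wrong or all noisy, and they can be chosen in at most $2^l$ ways. We add one unit of time at each end of $[0,n\tau]$ and bound the operator norm of each event.

If the $k$ blocks are wrong, Eq. (C2) gives $e^{-\delta\tau k}$. If they are noisy, choose for each a subinterval of length $s$ in which it is noisy, in one of $q^k$ ways. Keep only the even or only the odd subintervals, whichever contain at least half of these choices. The gaps between them supply the factors $e^{-K}$ in Eq. (C1), which gives $q^k(2/b)^{k/2}$.

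Both bounds are at most $b^{-k/5}$ for large $\Lambda$. The lowest eigenvalue $K_N$ of $K$ in the $N$-particle sector thus obeys

$$e^{-(n\tau+2)K_N}\le4L^2\sum_{l\ge n}(2Cb^{-1/10})^l\le8L^2e^{-n}.$$

Letting $n\to\infty$ gives $K_N\ge1/\tau$ for all $N\ne N_0$ and all $L$. The ground state therefore has $N_0$ particles. In that state, a given block is bad with probability at most $e^{-\delta\tau}+2q/b\le e^{-c\Lambda}$. ∎

## Appendix D: Condensation above the saddle energy

In this Appendix, $\mu\ge v_{\rm s}+\epsilon$. We insert one additional worldline along a random route and hide it by exchanges with the other particles. The exchange is the swap move of the worm algorithm [18].

### 1. Supply of exchange partners

A piece of path with integer end times is *confined at $z$* if it stays in $B(z,R+1)$ and lies in $B(z,R)$ at integer times. A path on $[0,3]$ is *eligible* if its restriction to $[1,2]$ is confined. Let $M_z(\Gamma)$ be the number of eligible paths.

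**Lemma 6.** There is a constant $R$ such that $\|T_3[(1+M_z)^{-1}]\|\le Cg$ for all admissible $z$.

*Proof.* Let $\varphi$ be the indicator that a path on $[1,2]$ starts in $B(z,R_0+2)$ and is not confined. Then

$$e^{-M_z/16}\le e^{-N(w_z)/16}\prod_\omega(1+\varphi),$$

with $N(w_z)$ evaluated at time 1. Such a path must leave $B(z,R)$. By the Gaussian tail bound, both endpoint densities are at most $\theta w$, with $w=e^{-|\mathbf r-z|}$ and $\theta\to0$ as $R\to\infty$. Lemma 4, Cauchy–Schwarz, and Lemma 3 give

$$\|T_3[e^{-M_z/16}]\|\le\|e^{-N(w_z)/8}e^{-K}\|^{1/2}\,\|e^{\theta N(w)}e^{-K}\|^{1/2}\,\|e^{\theta N(w)/2}e^{-K}\|\le e^{-c/2g+C\theta/g}.$$

Fix $R>R_0+2$ so that this is at most $e^{-c/4g}$. Then use $(1+M)^{-1}\le M_0^{-1}+e^{(M_0-M)/16}$ with $M_0=c/g$. ∎

### 2. Inserting a worldline

Fix a smooth normalized orbital $f_0\ge0$ supported in $B(0,1)$, and let $f_z$ be its translate to $z$. A *step* is a pair $(z,z')$ with $z$ admissible and $|z'-z|\le1$. Let $p_t(x,y)$ be the kernel of $\mathsf m$ restricted to paths of duration $t\in\{1,2,3\}$ confined at $z$. Since $V$ is bounded, $c\le p_t\le C$ on $B(z,R)^2$.

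Given a set of paths on $[0,3]$ and points $x\in B(z,1)$, $y\in B(z',1)$, we insert a particle as follows.

- If $M_z=0$, add a confined path from $x$ to $y$.
- Otherwise, choose an eligible path $\sigma$ uniformly and erase its middle third. Add a confined piece from $x$ to $\sigma(2)$ during $[0,2]$, and another from $\sigma(1)$ to $y$ during $[1,3]$.

New pieces are drawn from the normalized confined bridge measures. In both cases, $M_z$ increases by one.

The density of this move is explicit. For $x\in\Gamma(0)$ and $y\in\Gamma(3)$, let $\alpha\in\Gamma$ be the path starting at $x$ and $\beta\in\Gamma$ the path ending at $y$. If $\alpha=\beta$ is confined and $M_z(\Gamma)=1$, set

$$F_{xy}(\Gamma)=f_z(x)f_{z'}(y)\,\frac{e^{I(\Gamma)-I(\Gamma\setminus\alpha)}}{p_3(x,y)}.\tag{D1}$$

If $\alpha\ne\beta$, and both $\alpha|_{[0,2]}$ and $\beta|_{[1,3]}$ are confined, set

$$F_{xy}(\Gamma)=f_z(x)f_{z'}(y)\,\frac{\int\mathsf m(d\sigma')\,e^{I(\Gamma)-I(\Gamma^\sigma)}}{[M_z(\Gamma)-1]\,p_2(x,\alpha(2))\,p_2(\beta(1),y)}.\tag{D2}$$

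Here $\sigma'$ runs over confined bridges from $\beta(1)$ to $\alpha(2)$, with total mass $p_1$. The set $\Gamma^\sigma$ is $\Gamma$ with $\alpha,\beta$ replaced by the single path $\sigma$ made of $\beta|_{[0,1]}$, $\sigma'$, and $\alpha|_{[2,3]}$. In all other cases, $F_{xy}=0$.

The matrix $F$ defines an operator $T_3[F]$ on functions $\psi(X;x)$ of a point set with one marked point $x\in X$. By the Mecke identity, this space is the Fock space of the unmarked points tensored with $L^2$. Apply the Mecke identity to $\alpha$ and $\beta$. Integrating over the new pieces cancels the denominators $p_t$, and summing over $\sigma$ cancels $M_z(\Gamma)-1=M_z(\Gamma^\sigma)$. Equations (D1) and (D2) then account for the original configurations with $M_z=0$ and $M_z\ge1$, respectively. Hence, exactly,

$$T_3[F]=e^{-3K}\otimes|f_z\rangle\langle f_{z'}|.\tag{D3}$$

Since $U\ge0$, the exponents in Eqs. (D1) and (D2) are at most the interaction energy of the new pieces. Thus

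$$F_{xy}\le\frac{Ce^{\Theta_z}}{M_z(\Gamma)},\qquad\Theta_z=2U(0)\int_0^3N_t\big(1_{B(z,R+2)}\big)\,dt,\tag{D4}$$

and $F_{xy}=0$ unless $\alpha$ and $\beta$ are eligible.

### 3. Two insertions

Let $\bar F$ belong to a second step $(\bar z,\bar z')$. The operator $T_3[F\otimes\bar F]$ acts on functions $\psi(X;x,\bar x)$ with two marks, which may coincide. The steps *meet* if $|z-\bar z|\le2R+3$.

**Lemma 7.** The norm of $T_3[F\otimes\bar F]$ is at most 1 if the steps do not meet, and at most $1+C\sqrt g$ if they do.

*Proof.* We split the entries according to whether $\{\alpha,\beta\}$ and $\{\bar\alpha,\bar\beta\}$ are disjoint or share a path.

*Disjoint entries.* Here $x\neq\bar x$ and $y\ne\bar y$. Let $\Gamma'$, $\Gamma''$, and $\Gamma^\circ$ be obtained from $\Gamma$ by undoing the first insertion, the second, and both. The interaction factor in $e^{-I(\Gamma)}F\bar F$ is

$$e^{I(\Gamma)-I(\Gamma')-I(\Gamma'')}=e^{-I(\Gamma^\circ)+\Delta}.$$

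Because $I$ is a pair interaction, $\Delta$ is the signed interaction between the pieces added or erased by one insertion and those added or erased by the other. Thus $|\Delta|\le Cg$. We now change variables to $\Gamma^\circ$ as in Eq. (D3).

If the steps do not meet, no path is eligible for both, so all entries are disjoint. Also $\Delta=0$, and neither insertion changes the other's count $M$. The operator is exactly

$$e^{-3K}\otimes|f_z\otimes f_{\bar z}\rangle\langle f_{z'}\otimes f_{\bar z'}|,$$

whose norm is at most 1.

If the steps meet, put $M=M_z(\Gamma^\circ)$. The other insertion lowers this count by at most one. Each of the $M$ choices of $\sigma$ therefore has coefficient at most $1/\max(1,M-1)$, and the case (D1) requires $M\le1$. The coefficients sum to at most $1+3/(1+M)$. The same holds for the second step, so the norm of the disjoint part is at most

$$e^{Cg}\,\Big\|T_3\Big[\Big(1+\frac3{1+M_z}\Big)\Big(1+\frac3{1+M_{\bar z}}\Big)\Big]\Big\|\le1+Cg,$$

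by Lemma 6.

*Shared entries.* Fix $\Gamma$, and put $M=M_z(\Gamma)$ and $\bar M=M_{\bar z}(\Gamma)$. At most $4M\bar M^2$ such entries are nonzero. By Eq. (D4), each is at most $Ce^{\Theta_z+\Theta_{\bar z}}/M\bar M$. This part of the matrix therefore has Hilbert–Schmidt norm at most $Ce^{\Theta_z+\Theta_{\bar z}}(1+M)^{-1/2}$. The corresponding operator has norm at most

$$C\,\|T_3[e^{2\Theta_z+2\Theta_{\bar z}}]\|^{1/2}\,\|T_3[(1+M_z)^{-1}]\|^{1/2}.$$

The first operator is bounded, as a kernel, by $e^{-3[K-CgN(w)]}$, with the weight $w=\max(e^{-|\mathbf r-z|},e^{-|\mathbf r-\bar z|})$. For $Cg\le1$, Lemma 1 and $K\ge CgK$ bound its norm by a constant. Lemma 6 then gives $C\sqrt g$. ∎

### 4. Routes that rarely meet

The lines $s_1\in2\pi\mathbb Z$ and $s_2\in2\pi\mathbb Z$ form a grid with $L^2$ vertices, along which $V=v_{\rm s}$. For large $\Lambda$, every point within $\Lambda^{3/4}$ of the grid is admissible.

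**Lemma 8.** There is an integer $n$ such that any two vertices are joined by a random sequence of $n$ steps $z_0,\dots,z_n$ with the following property. If $\mathcal N$ is the number of $t<n$ at which the steps of two independent copies meet, then $\mathbb E(1+\lambda)^{\mathcal N}\le2$ for $0\le\lambda\le c$.

*Proof.* Take independent $\xi_{ji}$, uniform in the unit disk, and define the random sum of hat functions

$$Y_{n,S}(t)=\frac1{40}\sum_{j\ge0:\;2^j\le S}2^{3j/4}\sum_{i=1}^{\lfloor n/2^j\rfloor-1}\xi_{ji}\,\big(1-|2^{-j}t-i|\big)_+.$$

It vanishes at $t=0$ and $t=n$, has Lipschitz constant at most $1/3$, and is bounded by $S^{3/4}$.

Let $s<t<n$ and $d=\min(t-s,n-t,S)\ge2$. Choose $j$ with $d/4<2^j\le d/2$, and let $i$ be the integer nearest to $t/2^j$. This hat is supported in $(s,n)$ and is at least $1/2$ at $t$. Conditionally on all other variables, $Y(t)$ therefore falls in a given disk of bounded radius with probability at most

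$$C(1+d)^{-3/2}.\tag{D5}$$

The bound is trivial for $d<2$, and it also holds on a torus of side at least $S$.

We use this construction on two scales. In grid coordinates, interpolate linearly between the two vertices in $L$ stages, add $Y_{L,L}$, and round to vertices. Consecutive vertices differ by at most 3 in each coordinate. Join them along the grid in $D=\lceil C\Lambda\rceil$ moves of length at most $1/2$. Finally, with $n=LD$, add an independent copy of $Y_{n,\Lambda}$. This gives a sequence of steps.

Condition on the second route and on all hats that influence the first route up to time $s$. Put $d=\min(t-s,n-t)$. A meeting at time $t$ requires the vertex of stage $\lfloor t/D\rfloor$ to lie within a bounded grid distance of $\bar z_t$. By Eq. (D5), this has probability at most $C(1+d/\Lambda)^{-3/2}$. Given the coarse variables, the fine ones must also bring $z_t$ within $2R+3$ of $\bar z_t$. This has probability at most $C[1+\min(d,\Lambda)]^{-3/2}$.

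The product of the two bounds is at most $C(1+d)^{-3/2}$. Its sum over $t>s$ is at most a constant $C_*$, independent of $\Lambda$ and $L$. Expanding over ordered meeting times gives

$$\mathbb E(1+\lambda)^{\mathcal N}\le(1+\lambda)\sum_{r\ge0}(\lambda C_*)^r\le2$$

for small $\lambda$. ∎

### 5. Long-range order

Let $\Psi\ge0$ be a normalized ground state with $N$ particles, and fix two vertices $z_0,z_n$. The correlation function

$$G=\langle\Psi,a(f_{z_0})\,e^{-3nK}a^\dagger(f_{z_n})\Psi\rangle$$

is the total mass of a positive measure $W$. This measure lives on sets of $N+1$ paths on $[0,3n]$, with a marked initial point $x\in X_0$ and a marked final point $y\in X_{3n}$. Its boundary factors are $\Psi(X_0\setminus x)f_{z_0}(x)$ and $f_{z_n}(y)\Psi(X_{3n}\setminus y)$.

For a route, let $F_1,\dots,F_n$ be the matrices of its steps, evaluated on consecutive intervals of length 3. Let $\mathcal F$ be the average of $(F_1\cdots F_n)_{xy}$ over routes. Equation (D3) and $K\Psi=0$ give $\int\mathcal F\,dW=1$.

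The second moment $\int\mathcal F^2dW$ is the average, over two independent routes, of a matrix element of $\prod_kT_3[F_k\otimes\bar F_k]$. The boundary vectors are $\delta_{x\bar x}f_z(x)\Psi(X\setminus x)$ with $z=z_0,z_n$, and they have unit norm. For small $g$, Lemmas 7 and 8 give

$$\int\mathcal F^2dW\le\mathbb E(1+C\sqrt g)^{\mathcal N}\le2.$$

By Cauchy–Schwarz, $1\le G\int\mathcal F^2dW$, so $G\ge1/2$.

Let $f=\sum_zf_z$, summed over all vertices, so that $\|f\|^2=L^2$. Summing over pairs of vertices yields

$$\langle\Psi,a(f)\,e^{-3nK}a^\dagger(f)\Psi\rangle\ge L^4/2.\tag{D6}$$

Since $e^{-3nK}\le1$, the normalized orbital $f/L$ holds at least $L^2/2-1$ particles. Its occupation operator conserves $N$, so the bound extends to all ground states.

### 6. Compressibility

In this last step, $C'$ and $O(1)$ may depend on $\Lambda$ and $g$, but not on $L$. Lemma 1 with $w=1$ gives $N\le C'L^2$.

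Let $\Psi'$ be the normalized vector proportional to $e^{-3nK/2}a^\dagger(f)\Psi$. Equation (D6) and $Ke^{-3nK}\le1$ give

$$\langle\Psi',K\Psi'\rangle\le2(N+1)/L^2=O(1),\qquad\langle\Psi,a(f)\Psi'\rangle\ge L^2/\sqrt2.$$

In the state $(\Psi+\Psi')/\sqrt2$, we thus have $\langle K\rangle=O(1)$ and $\langle a(f)\rangle\ge L^2/4$.

Displace the field in this state by $sf$, with $|s|\le1$, and let $k(s)\ge0$ be the resulting expectation of $K$. The even part of $k(s)-k(0)$ consists of the one-body, direct, exchange, and quartic terms. The pair terms vanish, because only the sectors $N$ and $N+1$ are present. Since $f$ and $\nabla f$ are bounded,

$$k(s)\le k(s)+k(-s)\le O(1)+C's^2L^2.$$

For $s>0$, the mean particle number is at least $N+sL^2/2$. We use this as a trial state at $\mu'=\mu+\delta$, with $s=\delta/4C'$, and obtain

$$E(\mu')\le E(\mu)-\delta N-\frac{\delta^2L^2}{16C'}+O(1).$$

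A ground state at $\mu'$ with $N'$ particles is a trial state at $\mu$, so $E(\mu')\ge E(\mu)-\delta N'$. Combining the two inequalities proves Eq. (7) with $\kappa=1/16C'$, and completes part (ii). ∎
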